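\documentclass[12pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Xb}{\overline{\mathrm{X}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\R}{\mathrm{R}}
\newcommand{\exc}{\chi_{\mathrm{exc}}}
\newcommand{\edge}{\ \text{---}\ }

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Coxeter coverings and Brauer trees}
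\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the conjecture of Hi\ss, L\"ubeck and Malle, first proved by Dudas and Rouquier. It describes the planar embedded Brauer tree of the principal $\ell$-block of a finite reductive group when the order of $q$ modulo $\ell$ is the Coxeter number. We obtain the projective modules at the exceptional vertex as eigenspaces of Frobenius on the middle cohomology of a cyclic covering of the Coxeter variety, and we read their cyclic ordering from the action of the group of the covering. The proof is the same for all types and all defining characteristics.
\end{abstract}

\section*{Introduction}

Let $G$ be a finite reductive group and let $\ell$ be a prime modulo which $q$ has order the Coxeter number. The principal $\ell$-block of $G$ has cyclic defect, and its unipotent characters are the eigenspaces of Frobenius on the cohomology of the Coxeter variety $\X$, computed by Lusztig \cite{Lu}. Hi\ss, L\"ubeck and Malle \cite{HLM} predicted that the degrees and the eigenvalues in this cohomology determine the Brauer tree of the block. This was proved, with the planar embedding, by Dudas and Rouquier \cite[Theorem 3.5]{DR}. The purpose of this article is to give a simpler proof of their theorem.

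\smallskip

The geometric approach is due to Dudas \cite{Du1}, following work of Rouquier on curves \cite{Rou} and of Bonnaf\'e and Rouquier in type $A$ \cite{BR2}. He looked for projective modules among the eigenspaces of Frobenius on the cohomology of a Deligne-Lusztig covering $\Y$ of $\X$. He obtained the shape of the tree assuming that certain of these eigenspaces have no torsion, and the planar embedding assuming that none of them has. In \cite{Du2} he proved the analogue of the first assumption for $\X$, but his proof of the assumptions for $\Y$ needs the shape of the tree. Dudas and Rouquier therefore worked with $\X$. They located the eigenspaces of its complex of cohomology in the stable category, using finiteness theorems for complexes and a study of fixed points. Combined with \cite{Du2} and a duality argument, this gave enough terms of Green's walk to reconstruct the tree. These methods were streamlined and extended by Craven, Dudas and Rouquier \cite{CDR}; see also the lectures \cite{Du3}.

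\smallskip

We return to $\Y$ and make two observations. First, $\Y\to\X$ is totally ramified at infinity. The boundary thus contributes the same eigenvalues to $\Y$ as to $\X$, and a single induction on the rank proves Dudas's first assumption, with no knowledge of the tree. Second, that assumption is already enough for the planar embedding: the group algebra of the covering provides maps between the projective modules at the exceptional vertex, and a trace computation shows that a long composition of these maps is non-zero. We need neither stable categories, fixed points, Green's walk, nor the results of \cite{Du2} on torsion. What we quote about Deligne-Lusztig varieties concerns their geometry and their cohomology in characteristic zero, and is in \cite{DeLu,Lu}.

\smallskip

Several ingredients have earlier sources. Comparing cohomology with and without supports through the monodromy at infinity is the method of \cite[\S 9]{DeLu}, used with modular coefficients in \cite[\S\S 7--8]{BR1}. Induction on Levi subgroups for Coxeter varieties comes from \cite{Lu} and \cite{Du2}. The passage from a torsion-free eigenspace to an edge of the tree is that of \cite{Du1}. The fact that a generator of the radical of the group algebra of the covering shifts the eigenvalues of Frobenius is used in \cite[\S 3.1.3]{CDR}. Finer results on the cohomology of the covering have been obtained by Wang \cite{Wa}, Muller \cite{Mu} and Eteve \cite{Et}; they are not needed here.

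\medskip

The first section contains two lemmas on \'etale cohomology. In the second section we bound the eigenvalues of Frobenius above the middle degree, for any totally ramified cyclic $\ell$-covering of a Coxeter variety. In the third section we state the theorem and prove it, and we make the result explicit in types $E_7$ and $E_8$.

\section{Cohomology of ramified coverings}

Let $\ell\neq p$ be two primes and let $Q$ be a power of $p$. Let $K$ be a finite extension of $\mathbb{Q}_\ell$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $k$. We take $K$ large enough for all the finite groups and all the eigenvalues that occur. Varieties are quasi-projective over $\overline{\mathbb{F}}_p$ and defined over $\mathbb{F}_Q$. Their Frobenius endomorphism $\sigma$ acts on cohomology by pull-back, so that the Tate twist $(-a)$ multiplies its eigenvalues by $Q^a$.

\subsection{Eigenspaces of Frobenius}

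A finitely generated $\cO$-module $M$ with an endomorphism $\sigma$ decomposes as $\bigoplus_{\lambda\in k}M_\lambda$, where $M_\lambda$ is the localisation of $M$ at the maximal ideal of $\cO[\sigma]$ defined by $\lambda$. The functor $M\mapsto M_\lambda$ is exact. For a $k$-vector space, it gives the generalised $\lambda$-eigenspace. The following lemma is standard (cf. \cite[\S 1]{Du1}).

\begin{lem}\label{lem:proj}
Let $\Z$ be a smooth affine variety of pure dimension $r$, and let $\lambda\in k$ be such that $\Hc^i(\Z,k)_\lambda=0$ for all $i>r$.
\begin{itemize}
\item[$\mathrm{(i)}$] The $\cO$-module $\Hc^r(\Z,\cO)_\lambda$ is free, and its reduction modulo $\varpi$ is $\Hc^r(\Z,k)_\lambda$.
\item[$\mathrm{(ii)}$] Let $H$ be a finite group acting on $\Z$ and commuting with $\sigma$. If the stabilisers of points are $\ell'$-groups, then $\Hc^r(\Z,\cO)_\lambda$ is a projective $\cO H$-module.
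\end{itemize}
\end{lem}

\begin{proof}
Artin's vanishing theorem and Poincar\'e duality give $\Hc^i(\Z,k)=0$ for $i<r$. Consider the exact sequences
\[0\longrightarrow \Hc^i(\Z,\cO)_\lambda\otimes_\cO k\longrightarrow \Hc^i(\Z,k)_\lambda\longrightarrow \mathrm{Tor}_1^\cO\big(\Hc^{i+1}(\Z,\cO)_\lambda,k\big)\longrightarrow 0.\]
For $i=r-1$ we find that $\Hc^r(\Z,\cO)_\lambda$ is free, and for $i=r+1$ that $\Hc^{r+1}(\Z,\cO)_\lambda=0$. The case $i=r$ then completes the proof of (i).

Under the assumption of (ii), $\R\Gamma_c(\Z,k)$ is represented by a bounded complex $C$ of finitely generated projective $kH$-modules \cite[Theorem 3.2]{Ri}, and $\sigma$ is represented by an endomorphism of $C$. The direct summand $C_\lambda$ has cohomology in degree $r$ only. Since $kH$ is self-injective, this cohomology is projective. Finally, a lattice with projective reduction is projective.
\end{proof}

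\subsection{Direct images on the boundary}\label{sect:boundary}

Let $\Xb$ be a smooth variety and let $D=D_1\cup\cdots\cup D_r$ be a union of smooth divisors with normal crossings, each defined over $\mathbb{F}_Q$ and not necessarily connected. Let $j:\X\to\Xb$ be the inclusion of the complement of $D$. A \emph{stratum of codimension $d$} is the set of points lying on $d$ given divisors $D_i$ and on no other.

Let $\pi:\Z\to\X$ be a finite \'etale morphism defined over $\mathbb{F}_Q$. We call it a \emph{totally ramified $\ell$-covering} if, over $\overline{\mathbb{F}}_p$, it is a torsor under a cyclic $\ell$-group $A$, and the inertia group along every irreducible component of $D$ is equal to $A$. We do not ask $A$ to commute with $\sigma$. The identity of $\X$ is an example.

\begin{lem}\label{lem:local}
Let $\pi:\Z\to\X$ be a totally ramified $\ell$-covering and let $E$ be a stratum of codimension $d\geq 1$. For all $a\geq 0$ there is an isomorphism compatible with Frobenius
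\[(\R^aj_*\,\pi_*k)_{|E}\ \simeq\ k(-a)^{\oplus\binom{d}{a}}.\]
\end{lem}

\begin{proof}
We use the usual description of direct images along a divisor with normal crossings (cf. \cite[Exp. I, \S 3]{SGA7}). Let $\Pi=\Zl(1)^d$ be the pro-$\ell$ inertia group at a point $x\in E$. If $\mathcal{F}$ is a lisse $\Zl$-sheaf on $\X$ whose geometric monodromy is an $\ell$-group, then the stalk of $\R^aj_*\mathcal{F}$ at $x$ is $\Hh^a(\Pi,\mathcal{F})$. Moreover $(\R^aj_*\Zl)_{|E}\simeq\Zl(-a)^{\oplus\binom{d}{a}}$.

Put $\mathcal{R}^a=(\R^aj_*\,\pi_*\Zl)_{|E}$. Let $z_1,\ldots,z_d$ be local equations of the divisors through $x$. By Kummer theory, over an \'etale neighbourhood of $x$ the covering is given by an equation $y^{|A|}=z_1^{u_1}\cdots z_d^{u_d}$. It thus comes from $\mathbb{A}^d$ by smooth base change, and $\mathcal{R}^a$ is lisse.

The map $\Pi\to A$ is onto by assumption, and its kernel $\Pi'$ is isomorphic to $\Zl^d$. By Shapiro's lemma, the stalk of $\mathcal{R}^a$ at $x$ is
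\[\Hh^a(\Pi,\Zl A)\ =\ \Hh^a(\Pi',\Zl)\ =\ \textstyle\bigwedge^a\mathrm{Hom}(\Pi',\Zl).\]
This group is torsion-free, and restriction embeds $\Hh^a(\Pi,\Zl)$ in it with finite index. So the map $\Zl\to\pi_*\Zl$, which is defined over $\mathbb{F}_Q$, identifies $\mathcal{R}^a$ with a lisse lattice in $\mathbb{Q}_\ell(-a)^{\oplus\binom{d}{a}}$. The arithmetic fundamental group of each component of $E$ acts on the latter sheaf by scalars, hence $\mathcal{R}^a\simeq\Zl(-a)^{\oplus\binom{d}{a}}$. As all the $\mathcal{R}^a$ are torsion-free, the lemma follows by tensoring with $k$.
\end{proof}

\section{Coxeter varieties}

Let $\G$ be a connected reductive group over $\overline{\mathbb{F}}_p$ with an isogeny $F$. We assume that, for some $\delta\geq 1$, the power $\sigma=F^\delta$ is the Frobenius endomorphism of a split structure over $\mathbb{F}_Q$, and we write $Q=q^\delta$ with $q\in\mathbb{R}_{>0}$. We put $G=\G^F$. We fix an $F$-stable Borel subgroup $\B$, with unipotent radical $\U$, and an $F$-stable maximal torus $\T\subset\B$, with Weyl group $W$.

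\subsection{Compactification and quotients}

Let $s_1,\ldots,s_r$ be representatives of the $F$-orbits of simple reflections and let $c=s_1\cdots s_r$. The \emph{Coxeter variety} is
\[\X\ =\ \{g\B\in\G/\B\ |\ g^{-1}F(g)\in\B c\B\}.\]
It carries commuting actions of $G$ and $\sigma$. For $I\subset\{1,\ldots,r\}$, the $F$-orbits of the $s_i$ with $i\in I$ define a standard parabolic subgroup $\mathbf{L}_I\U_I$. We denote by $\X_I$ the Coxeter variety of $\mathbf{L}_I$ attached to $\prod_{i\in I}s_i$. We shall use the following facts.

\begin{itemize}
\item[(X1)] The variety $\X$ is smooth and affine, of pure dimension $r$ \cite[\S 2]{Lu}.

\item[(X2)] It has a smooth projective compactification $\Xb$ whose boundary $D=D_1\cup\cdots\cup D_r$ is as in \S\ref{sect:boundary} \cite[Lemma 9.11]{DeLu}. The strata are indexed by the subsets $I$. The stratum $E_I$ has codimension $r-|I|$ and is, over $\mathbb{F}_Q$, a disjoint union of copies of $\X_I$ \cite[\S 1]{Lu}.

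\item[(X3)] There is a $\sigma$-equivariant isomorphism of graded vector spaces
\[\Hc^\bullet(\X,K)^{\U_I^F}\ \simeq\ \Hc^\bullet(\X_I,K)\otimes_K\Hc^\bullet\big(\mathbb{G}_m^{\,r-|I|},K\big).\]
This is \cite[Corollary 2.10]{Lu}, applied $r-|I|$ times. (The cohomology of a Coxeter variety does not depend on the Coxeter element \cite[Proposition 1.10]{Lu}.)
\end{itemize}

\subsection{Eigenvalues above the middle degree}

The next result holds for every prime $\ell\neq p$.

\begin{prop}\label{prop:bound}
Let $\pi:\Z\to\X$ be a totally ramified $\ell$-covering and let $\lambda$ be an eigenvalue of $\sigma$ on $\Hc^i(\Z,k)$. Assume that $i>r$ or that $\Z=\X$. Then $\lambda$ is the reduction modulo $\varpi$ of an eigenvalue of $\sigma$ on $\Hc^{i'}(\X,K)$, for some $i'\geq i$.
\end{prop}

\begin{proof}
We argue by induction on $r$, keeping the same $\delta$ for Levi subgroups. If $r=0$ then $\X$ is a point and the result is clear.

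\smallskip

Assume first $i>r$. The variety $\Z$ is affine, so the last term of the exact sequence
\[\Hh^{i-1}(D,\R j_*\,\pi_*k)\longrightarrow\Hc^i(\Z,k)\longrightarrow\Hh^i(\Z,k)\]
vanishes, and $\lambda$ occurs in the first term. We filter the projective variety $D$ by its strata and the complex $\R j_*\,\pi_*k$ by its cohomology sheaves. We find a stratum $E_I$ of codimension $d\geq 1$ and an integer $a$ such that $\lambda$ occurs in $\Hc^{i-1-a}(E_I,\R^aj_*\,\pi_*k)$. By Lemma \ref{lem:local} and (X2), we have $0\leq a\leq d$, and $Q^{-a}\lambda$ occurs in $\Hc^{i-1-a}(\X_I,k)$.

By induction, $Q^{-a}\lambda$ is the reduction of an eigenvalue $\lambda'$ on $\Hc^{u}(\X_I,K)$, for some $u\geq i-1-a$. Since $Q^a$ is an eigenvalue on $\Hc^{d+a}(\mathbb{G}_m^d,K)$, it follows from (X3) that $Q^a\lambda'$ is an eigenvalue on $\Hc^{i'}(\X,K)$, where
\[i'\ =\ u+d+a\ \geq\ i-1+d\ \geq\ i.\]

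Assume now $\Z=\X$ and $i\leq r$. Then $i=r$ by (X1). If $\lambda$ also occurs in a degree larger than $r$, the first case applies. Otherwise, Lemma \ref{lem:proj}.(i) shows that $\Hc^r(\X,\cO)_\lambda$ is free and non-zero, so that $\lambda$ lifts to an eigenvalue on $\Hc^r(\X,K)$.
\end{proof}

\section{Brauer trees}

\subsection{Turning around the exceptional vertex}\label{sect:trees}

Consider a block of $\cO H$, where $H$ is a finite group, with a non-trivial cyclic defect group $A$ and with $e$ non-exceptional characters. We refer to \cite[Chapter VII]{Fe} for what follows. The Brauer tree has $e$ edges. Its vertices are the non-exceptional characters and the sum $\exc$ of the $\mu=(|A|-1)/e$ exceptional ones. The edges are the simple $kH$-modules of the block, and an edge $S$ joins $\chi$ and $\chi'$ when its projective cover over $\cO$ has character $\chi+\chi'$.

The edges at each vertex are cyclically ordered, and we orient these orderings as in \cite[\S 3.1]{DR}. Let $\overline{P}$ be the projective cover of $S$ over $k$. It has a simple socle, and $\mathrm{rad}\,\overline{P}/\mathrm{soc}\,\overline{P}$ is the direct sum of two uniserial modules, possibly zero, one for each end of $S$. Read from the top, the composition factors of such a module are the edges met after $S$ when turning around that end, the final return to $S$ being omitted. One turns once around a non-exceptional vertex, and $\mu$ times around $\exc$.

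\begin{lem}\label{lem:order}
Let $S_0,\ldots,S_{n-1}$ be a list of all the edges at $\exc$, without repetition and indexed modulo $n$. Let $\overline{P}_a$ be the projective cover of $S_a$ over $k$. Assume that there are morphisms $f_a:\overline{P}_{a+1}\to\overline{P}_a$ such that
\[(f_0f_1\cdots f_{n-1})^\mu\neq 0.\]
Then the cyclic ordering at $\exc$ is $S_0,S_1,\ldots,S_{n-1}$.
\end{lem}

\begin{proof}
We may assume $n\geq 2$. For $0\leq a\leq\mu n$, let $V_a\subset\overline{P}_0$ be the image of $f_0\cdots f_{a-1}$. It is a non-zero quotient of $\overline{P}_a$, so its head is $S_a$ and it contains $\mathrm{soc}\,\overline{P}_0$. Since $S_a\not\simeq S_{a+1}$, we have
\[\overline{P}_0=V_0\supsetneq V_1\supsetneq\cdots\supsetneq V_{\mu n}\supset\mathrm{soc}\,\overline{P}_0.\]
Write $\mathrm{rad}\,\overline{P}_0/\mathrm{soc}\,\overline{P}_0=N\oplus N'$, where $N$ is the uniserial module attached to $\exc$. The edge $S_1$ does not contain the other end of $S_0$, so it is not a composition factor of $N'$. Hence $V_1/\mathrm{soc}\,\overline{P}_0$ is contained in $N$. As $N$ has length $\mu n-1$, the images of $V_1,\ldots,V_{\mu n}$ form its composition series. The successive factors are $V_a/V_{a+1}\simeq S_a$, for $a=1,\ldots,\mu n-1$.
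\end{proof}

\subsection{The principal block in the Coxeter case}

From now on $\G$ is semisimple, $F$ permutes its simple components transitively, and $\delta$ is minimal. Let $h$ be the Coxeter number of $(\G,F)$, that is, the largest order of an eigenvalue of $q^{-1}wF$ on $X_*(\T)\otimes\mathbb{C}$ for $w\in W$. We put $e=h/\delta$. We assume that $q$ has order $h$ in $k^\times$, so that $Q$ has order $e$ modulo $\ell$. In the Suzuki and Ree types we also assume that $\ell$ divides $|\T^{cF}|$. This is the setting of \cite[\S 3.2]{DR}, written with a quasi-split torus in place of a Coxeter torus. We denote by $b$ the principal block idempotent of $\cO G$, and we write $\T^{cF}=T_\ell\times T_{\ell'}$, where $T_\ell$ is the Sylow $\ell$-subgroup.

\medskip

\noindent\textbf{\thesubsection.1 Known results and statement.} The conjecture is formulated in terms of the facts below. They are collected in \cite[\S 2]{Du1} for simple groups, and are recalled in the present generality in \cite[\S 3.2.1]{DR}.

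\begin{itemize}
\item[(B1)] The group $T_\ell$ is cyclic, non-trivial, and isomorphic to a Sylow $\ell$-subgroup of $G$ \cite{BMa}. The group $W^{cF}$ is cyclic of order $e$, generated by $v=cF(c)\cdots F^{\delta-1}(c)$ \cite[\S 7]{Sp}.

\item[(B2)] The action of $\sigma$ on $\bigoplus_i\Hc^i(\X,K)$ is semisimple, and its eigenspaces are pairwise non-isomorphic simple $KG$-modules. There are $e$ eigenvalues, with reductions $1,Q,\ldots,Q^{e-1}$. Let $\chi_0,\ldots,\chi_{e-1}$ be the corresponding characters; $\chi_0$ is the Steinberg character. There are integers
\[0=m_0<m_1<\cdots<m_n=e\]
such that the Harish-Chandra series cut these characters into the intervals $m_a\leq j<m_{a+1}$. For $j$ in this interval, $\chi_j$ occurs in degree $r+j-m_a$ \cite[\S\S 6--7]{Lu}.

\item[(B3)] The unipotent characters $\chi_0,\ldots,\chi_{e-1}$ are the non-exceptional characters of $b$ \cite[Theorem 5.24]{BMM}. (If $\mu=1$, the non-unipotent character is taken as the exceptional one.)

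\item[(B4)] For $m_a<j<m_{a+1}$, the vertices $\chi_{j-1}$ and $\chi_j$ are joined by an edge \cite{Ge}.
\end{itemize}

The integers $m_0,\ldots,m_{n-1}$ are the integers $m_\zeta$ of \cite{DR}, in increasing order. We can now state the conjecture of Hi\ss, L\"ubeck and Malle.

\begin{thm}[Dudas-Rouquier]\label{thm:hlm}
The Brauer tree of the principal $\ell$-block of $G$ has the following properties.
\begin{itemize}
\item[$\mathrm{(i)}$] The neighbours of the exceptional vertex are exactly $\chi_{m_0},\ldots,\chi_{m_{n-1}}$. The tree is the union of the $n$ branches
\[\exc\edge\chi_{m_a}\edge\chi_{m_a+1}\edge\cdots\edge\chi_{m_{a+1}-1}\qquad(0\leq a<n).\]
\item[$\mathrm{(ii)}$] The cyclic ordering of these neighbours around $\exc$ is $\chi_{m_0},\chi_{m_1},\ldots,\chi_{m_{n-1}}$.
\end{itemize}
\end{thm}

\medskip

\noindent\textbf{\thesubsection.2 Shape of the tree.} Choose a representative $\dot c\in N_\G(\T)$ of $c$ fixed by $\sigma$, and put
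\[\Y\ =\ \{g\U\in\G/\U\ |\ g^{-1}F(g)\in\U\dot c\U\}\,/\,T_{\ell'}.\]
The projection $\Y\to\X$ is a $G$-equivariant $T_\ell$-torsor commuting with $\sigma$. In particular $\Y$ is smooth and affine of pure dimension $r$. The stabiliser in $G$ of a point of $\Y$ lies in a conjugate of $T_{\ell'}\U$, so it is an $\ell'$-group. Since $\sigma$ is split, we have
\begin{equation}\label{eq:comm}
\sigma(y\cdot x)=\sigma(y)\cdot x^Q\qquad\text{for }y\in\Y\text{ and }x\in T_\ell.
\end{equation}
The map $(cF)^\delta=v\sigma$ is the identity on $\T^{cF}$. Therefore $v^{-1}$ acts on $T_\ell$ as the automorphism $\varphi:x\mapsto x^Q$, and $\varphi^e=1$.

\begin{lem}\label{lem:ram}
The morphism $\Y\to\X$ is a totally ramified $\ell$-covering.
\end{lem}

\begin{proof}
Identify $\T^{cF}$ with $X_*(\T)/(cF-1)X_*(\T)$. By \cite[Lemma 9.13]{DeLu} (see also the main theorem of \cite{BR3}), the inertia group along any component of $D_i$ is generated by the image in $T_\ell$ of the coroot $s_1\cdots s_{i-1}(\alpha_i^\vee)$, where $\alpha_i$ is the simple root of $s_i$. If it were a proper subgroup, some non-trivial character $\theta$ of $T_\ell$ would be trivial on a coroot. Since $Q$ has order $e$ modulo $\ell$, no non-trivial element of $W^{cF}=\langle v\rangle$ fixes $\theta$, that is, $\theta$ is in general position. But a character in general position is non-trivial on every coroot \cite[Corollary 5.18]{DeLu}.
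\end{proof}

\begin{prop}\label{prop:pim}
For $0\leq a<n$, the $\cO G$-module $P_a=b\Hc^r(\Y,\cO)_{Q^{m_a}}$ is projective and indecomposable, with character $\chi_{m_a}+\exc$. Its reduction modulo $\varpi$ is $b\Hc^r(\Y,k)_{Q^{m_a}}$.
\end{prop}

\begin{proof}
By (B2), the only eigenvalue of $\sigma$ on $\Hc^\bullet(\X,K)$ with reduction $Q^{m_a}$ occurs in degree $r$ alone. Proposition \ref{prop:bound} and Lemma \ref{lem:ram} give $\Hc^i(\Y,k)_{Q^{m_a}}=0$ for $i>r$. By Lemma \ref{lem:proj}, the module $P_a$ is projective and has the stated reduction.

The $T_\ell$-invariants of $\Hc^r(\Y,K)$ are $\Hc^r(\X,K)$, and the other $T_\ell$-isotypic components have no unipotent constituent \cite[Theorem 6.2]{DeLu}. So the character of $P_a$ contains a single non-exceptional character, namely $\chi_{m_a}$, with multiplicity one. It is also a sum of characters $\chi+\chi'$ attached to edges of the tree. As every edge has a non-exceptional end, this sum has the single term $\chi_{m_a}+\exc$.
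\end{proof}

Proposition \ref{prop:pim} provides $n$ edges and (B4) provides $e-n$ others. The tree has $e$ edges, so Theorem \ref{thm:hlm}.(i) is proved.

\medskip

\noindent\textbf{\thesubsection.3 Planar embedding.} We let $T_\ell$ act on the cohomology of $\Y$ by pull-back. This action commutes with $G$, and (\ref{eq:comm}) gives the equality of operators
\begin{equation}\label{eq:comm2}
x\,\sigma=\sigma\,\varphi(x)\qquad\text{for }x\in\cO T_\ell.
\end{equation}
In particular $\nu=\sum_{x\in T_\ell}x$ commutes with $\sigma$ and acts on $P_0$.

\begin{lem}\label{lem:norm}
The action of $\nu$ on $P_0\otimes_\cO k$ is non-zero.
\end{lem}

\begin{proof}
The operator $\nu/|T_\ell|$ projects $\Hc^r(\Y,K)$ onto $\Hc^r(\X,K)$, so the trace of $\nu$ on $P_0$ is $|T_\ell|\,\chi_0(1)$. On the other hand, $P_0$ is free over the group algebra of a Sylow $\ell$-subgroup of $G$, so every $\cO G$-endomorphism of $P_0$ has trace in $|G|_\ell\,\cO=|T_\ell|\,\cO$. If $\nu P_0$ were contained in $\varpi P_0$, we could apply this to $\varpi^{-1}\nu$ and get $\chi_0(1)\in\varpi\cO$. This is impossible, since the degree of the Steinberg character is a power of $p$.
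\end{proof}

Let $J$ be the radical of $kT_\ell$. The automorphism $\varphi$ of $kT_\ell$ is diagonalisable, because $\varphi^e=1$ and $e$ divides $\ell-1$. It acts on the line $J/J^2$ by $Q$. We can thus choose $t\in J\smallsetminus J^2$ with $\varphi(t)=Qt$. Then $kT_\ell=k[t]/(t^{|T_\ell|})$, and $t^{\mu e}=t^{|T_\ell|-1}$ is a non-zero multiple of $\nu$, since each of them spans the socle.

For $j\in\mathbb{Z}$, put $M_j=b\Hc^r(\Y,k)_{Q^j}$; this depends only on $j$ modulo $e$. By (\ref{eq:comm2}) we have $t\sigma=Q\sigma t$, hence
\[tM_j\subset M_{j-1}.\]
By Proposition \ref{prop:pim} and Theorem \ref{thm:hlm}.(i), the modules $M_{m_0},\ldots,M_{m_{n-1}}$ are the projective covers of all the edges at $\exc$, and $M_{m_n}=M_{m_0}$. Consider the morphisms of $kG$-modules
\[f_a=t^{\,m_{a+1}-m_a}\ :\ M_{m_{a+1}}\longrightarrow M_{m_a}\qquad(0\leq a<n).\]
The composition $(f_0f_1\cdots f_{n-1})^\mu$ is the action of $t^{\mu e}$ on $M_0=P_0\otimes_\cO k$, which is non-zero by Lemma \ref{lem:norm}. Lemma \ref{lem:order} now gives Theorem \ref{thm:hlm}.(ii). \hfill$\square$

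\begin{rmk}
Once the shape of the tree is known, the results of \cite{Du1,Du2} yield the geometric form of Brou\'e's conjecture for this block. This is how \cite[Theorem 3.6]{DR} is deduced from Theorem \ref{thm:hlm}, and we do not change that deduction.
\end{rmk}

\subsection{The trees in types \texorpdfstring{$E_7$ and $E_8$}{E7 and E8}}

As an illustration, we recover the two trees whose shape was first found in \cite{DR}. Fix a square root $q^{1/2}\in\cO$. Let $\theta$ and $\mathrm{i}$ be the roots of unity of orders $3$ and $4$ congruent to $q^{h/3}$ and $(q^{1/2})^{h/2}$. In type $E_8$, let $\zeta$ be the root of unity of order $5$ congruent to $q^6$. Each column below is a branch, labelled by the eigenvalue of $F$ on its first vertex $\chi_{m_a}$, taken from \cite[\S 7]{Lu}. The columns are in the cyclic order around the exceptional vertex.

\medskip

\noindent\textbf{\thesubsection.1 Type $E_7$.} Here $h=18$.
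\[\begin{array}{c|cccccc}
\text{eigenvalue} & 1 & \mathrm{i}q^{7/2} & \theta q^3 & -q^2 & \theta^2q^3 & -\mathrm{i}q^{7/2}\\ \hline
m_a & 0 & 8 & 9 & 11 & 15 & 17\\
\text{edges} & 8 & 1 & 2 & 4 & 2 & 1
\end{array}\]

\noindent\textbf{\thesubsection.2 Type $E_8$.} Here $h=30$.
{\small\setlength{\arraycolsep}{3pt}
\[\begin{array}{c|cccccccccccc}
\text{eigenvalue} & 1 & -\theta^2q^4 & \zeta q^4 & \mathrm{i}q^{7/2} & \theta q^3 & \zeta^2q^4 & -q^2 & \zeta^3q^4 & \theta^2q^3 & -\mathrm{i}q^{7/2} & \zeta^4q^4 & -\theta q^4\\ \hline
m_a & 0 & 9 & 10 & 11 & 13 & 16 & 17 & 22 & 23 & 26 & 28 & 29\\
\text{edges} & 9 & 1 & 1 & 2 & 3 & 1 & 5 & 1 & 3 & 2 & 1 & 1
\end{array}\]}

\end{document}
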